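\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Hyps}{Assumptions}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Regularity of two-phase flows across capillary barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of capillary diffusion with graph transmission conditions due to Canc\`es, Gallou\"et and Porretta, who obtained regular solutions in dimension one for regular and compatible initial data. We prove that, in any dimension and for any initial datum, every weak solution is continuous at positive times up to the boundary of each rock, edges and junctions included. The modulus of continuity does not depend on the solution, and nothing is assumed on the rates of degeneracy. In dimension one, we prove for any initial datum the existence and the uniqueness of a solution whose flux is bounded at positive times. In dimension two, we show that H\"older continuity can fail, even for polynomial constitutive laws and a regular, compatible initial datum.
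\end{abstract}

\section{Presentation of the problem}

When oil and water flow through a medium made of several rocks, the capillary pressure curve changes abruptly at the interfaces. The saturation jumps there, and oil cannot enter a rock until its entry pressure is reached. This trapping effect is analysed in dimension one in \cite{BPvD,BLS,Can}, and weak solutions are built in higher dimension in \cite{EEM,CGP,CP}. We work with the model of Canc\`es, Gallou\"et and Porretta \cite{CGP}, under their assumptions.

\begin{Hyps}[Geometry]\label{H1}
The sets $\Om,\Om_1,\dots,\Om_N\subset\R^d$ are bounded polyhedral domains with Lipschitz boundaries. The $\Om_i$ are disjoint and $\bigcup_i\overline\Om_i=\overline\Om$. We denote by $\Gamma_{ij}$ the union of the closed $(d-1)$-dimensional polyhedra contained in $\partial\Om_i\cap\partial\Om_j$.
\end{Hyps}

\begin{Hyps}[Data]\label{H2}
The porosity $\phi_i$ belongs to $(0,1)$. The capillary pressure $\pi_i\in C^1([0,1])$ and the mobility $\lambda_i\in C([0,1])$ satisfy $\pi_i'>0$ and $\lambda_i>0$ on $(0,1)$. The initial datum $u_0:\Om\to[0,1]$ is measurable.
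\end{Hyps}

Put $\alpha_i=\pi_i(0)$, $\beta_i=\pi_i(1)$ and $\varphi_i(s)=\int_0^s\lambda_i\pi_i'$. Let $\tilde\pi_i$ be the maximal monotone graph which extends $\pi_i$ by $\tilde\pi_i(0)=(-\infty,\alpha_i]$ and $\tilde\pi_i(1)=[\beta_i,+\infty)$. The oil saturation $u_i$ in $\Om_i$ solves
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{ll}
\phi_i\partial_tu_i=\Delta\varphi_i(u_i)&\text{in }\Om_i\times(0,T),\\
\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j)\ne\emptyset&\text{on }\Gamma_{ij}\times(0,T),\\
\nabla\varphi_i(u_i)\cdot{\bf n}_i+\nabla\varphi_j(u_j)\cdot{\bf n}_j=0&\text{on }\Gamma_{ij}\times(0,T),\\
\nabla\varphi_i(u_i)\cdot{\bf n}_i=0&\text{on }(\partial\Om_i\cap\partial\Om)\times(0,T),\\
u_i(\cdot,0)=u_0&\text{in }\Om_i.
\end{array}\right.
\end{equation}

It is proved in \cite[Theorem 3.1]{CGP} that \eqref{P} has a weak solution. Regular solutions are obtained only if $d=1$, $\varphi_i(u_0)\in W^{1,\infty}(\Om_i)$ and $u_0$ satisfies the graph condition. There is then exactly one solution with bounded flux \cite[Theorem 4.1, Corollary 5.2]{CGP}. Convection was added to this result in \cite{Can}. Inside a single rock, continuity follows from the theorem of DiBenedetto and Vespri \cite{DV}; see also \cite{AD,GV,GL}. These works deal with one constitutive law. We know of no continuity result at a capillary barrier for $d\ge2$.

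The purpose of this paper is to find what regularity holds without the restrictions on $d$ and $u_0$.
\begin{itemize}
\item For all $d$ and $u_0$, every weak solution is continuous on each $\overline\Om_i\times(0,T]$, and the graph condition holds at every point. This is our main result, Theorem~\ref{cont}.
\item For $d=1$ and all $u_0$, there is exactly one weak solution whose flux is bounded at positive times. Its flux is $O(t^{-1/2})$ (Theorem~\ref{oneD}).
\item For $d=2$, continuity cannot be improved to H\"older continuity, even under the hypotheses of \cite[Theorem 4.1]{CGP} on $u_0$ (Theorem~\ref{example}).
\end{itemize}
The three proofs rely on a comparison inequality between weak solutions and barriers, proved in Section~\ref{sec:comp}.

\begin{rmk}
The modulus of continuity is obtained by compactness and is not explicit. The polyhedral geometry is used in an essential way, and we do not treat convection.
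\end{rmk}

\section{The notions of solution and of barrier}

In this section we recall the definition of \cite{CGP}, put it in a local form, and collect what is known inside one rock.

\begin{Def}[Weak solution]\label{weak}
A measurable $u:\Om\times(0,T)\to[0,1]$ is a weak solution to \eqref{P} if $\varphi_i(u_i)\in L^2(0,T;H^1(\Om_i))$ for all $i$, if $\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j)\neq\emptyset$ a.e.\ on $\Gamma_{ij}\times(0,T)$, and if for all $\psi\in C_c^\infty(\overline\Om\times[0,T))$
\[
\sum_i\int_0^T\!\!\int_{\Om_i}\big(\phi_iu_i\partial_t\psi-\nabla\varphi_i(u_i)\cdot\nabla\psi\big)+\sum_i\int_{\Om_i}\phi_iu_0\psi(\cdot,0)=0 .
\]
\end{Def}

We use the unknown $w_i=\varphi_i(u_i)\in[0,M_i]$, where $M_i=\varphi_i(1)$. Let $b_i=\phi_i\varphi_i^{-1}$, extended continuously to $\R$ with slope $1$. This function is locally absolutely continuous, is $C^1$ off $\{0,M_i\}$, and satisfies $b_i'\ge c_0>0$. With $\alpha=\min_i\alpha_i$ and $\beta=\max_i\beta_i$, put
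\[
\Phi_i(p)=\varphi_i(\tilde\pi_i^{-1}(p))+(p-\beta)^+-(p-\alpha)^-,\qquad p\in\R .
\]
The $\Phi_i$ are nondecreasing, onto, and $L$-Lipschitz for some $L$. A pair $(a_i,a_j)\in\R^2$ is \emph{compatible} if it equals $(\Phi_i(p),\Phi_j(p))$ for some $p$. The graph condition says exactly that $(w_i,w_j)$ is compatible. Compatible pairs form a totally ordered curve, which can be written
\[
\{(\gamma_{ij}(k),\gamma_{ji}(k)):k\in\R\},\qquad\gamma_{ij}(k)+\gamma_{ji}(k)=k,
\]
with $\gamma_{ij}$ and $\gamma_{ji}$ nondecreasing and $1$-Lipschitz.

Fix a finite family $\HH$ of hyperplanes covering all the $\partial\Om_i$. It cuts $\Om$ into convex \emph{cells}. A weak solution is still a weak solution for this finer partition, so in the proofs the index $i$ labels the cells. A family $z=(z_i)$ is seen as one function, equal to $0$ outside $\Om$, and $b(z)=(b_i(z_i))$. The symbol $\nabla z$ always denotes the gradient computed cell by cell, and
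\[
\LL z=\operatorname{div}(\nabla z)\quad\text{in the sense of distributions on }\R^d .
\]
The equation $\partial_tb(w)=\LL w$ thus contains both flux conditions of \eqref{P}.

\begin{Def}[Local solutions and barriers]
Let $\mathcal O\subset\R^d\times\R$ be open. A function $v\in L^\infty_{loc}(\mathcal O)$ is \emph{admissible} if $\nabla v\in L^2_{loc}(\mathcal O)$ and its traces are compatible a.e.\ on the faces shared by two cells.
\begin{enumerate}
\item A \emph{local solution} is an admissible $w$ with $0\le w_i\le M_i$ and $\partial_tb(w)=\LL w$ in $\mathcal O$.
\item An \emph{upper barrier} is an admissible $v$ such that $\partial_tb(v)$ and $\LL v$ belong to $L^1_{loc}(\mathcal O)$ and whose \emph{source} $f=\partial_tb(v)-\LL v$ is nonnegative. For a \emph{lower barrier} we ask that $f\le0$.
\end{enumerate}
\end{Def}

The change $u\mapsto1-u$, $\pi_i(s)\mapsto-\pi_i(1-s)$, $\lambda_i(s)\mapsto\lambda_i(1-s)$ preserves the assumptions and exchanges upper and lower bounds. We refer to it as \emph{symmetry}. Replacing $\Om$ by $\Om\times(0,1)^2$, we may assume $d\ge3$ in the proofs up to the end of Section~\ref{sec:cont}.

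We use three classical facts on bounded finite-energy solutions of $\partial_tb_i(w)=\Delta w$ in an open set \cite{AL,Otto,Car}.
\begin{itemize}
\item[(F1)] For $g$ Lipschitz and nondecreasing, $\partial_t\int_0^wg\,db_i=\operatorname{div}(g(w)\nabla w)-g'(w)|\nabla w|^2$.
\item[(F2)] If $v$ is bounded, $\nabla v\in L^2$ and $0\le f=\partial_tb_i(v)-\Delta v\in L^1$, then
\[
\partial_t(b_i(w)-b_i(v))^+-\Delta(w-v)^+\le-f\one_{\{w>v\}} .
\]
\item[(F3)] An initial datum taken in the weak sense is taken in $L^1_{loc}$. Hence weak solutions to \eqref{P} satisfy $\operatorname{ess\,lim}_{t\to0}\|u(t)-u_0\|_{L^1(\Om)}=0$.
\end{itemize}
We write $z^h(t)=\frac1h\int_t^{t+h}z$ and $\delta_hz=z(\cdot+h)-z$ for averages and differences in time. The mean value of $z$ on a set $B$ is $\langle z\rangle_B$.

\begin{lem}\label{time}
Let $w$ be a local solution. Inside each cell, $\partial_tw\in L^2_{loc}$, with a bound in terms of the local $L^2$ norm of $\nabla w$. In the interior of each face of a cell, the trace of $w$ belongs locally to $L^2_t(H^{1/2})\cap H^{1/4}_t(L^2)$.
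\end{lem}

\begin{proof}
Let $\zeta$ be Lipschitz, compactly supported, and zero on the boundary of the cell. Multiply $\delta_hb(w)=h\Delta w^h$ by $\zeta^2\delta_hw=h\zeta^2\partial_tw^h$. Integration by parts, the bound $b'\geq c_0$ and Young's inequality give
\[
\iint|\delta_hw|^2\zeta^2\le Ch^2\iint|\nabla w^h|^2\big(|\zeta\partial_t\zeta|+|\nabla\zeta|^2\big).
\]
This proves the first claim. Near a face $\{y=0\}$, take $\zeta_h=\zeta_0\min(1,y^2/h)$ with $\zeta_0$ a smooth cutoff. Since $\int_{y^2}^\infty y^2h^{-2}dh=1$, we get $\int_0^{h_0}h^{-2}\iint|\delta_hw|^2\zeta_h^2\,dh<\infty$. On the part of the face where $\zeta_0=1$, comparing $y=0$ with $y\in(\sqrt h,2\sqrt h)$ gives
\[
\|\delta_hw|_{y=0}\|_2^2\le Ch^{-1/2}\iint|\delta_hw|^2\zeta_h^2+C\Big\|\int_0^{2\sqrt h}|\partial_yw|\,dy\Big\|_2^2 .
\]
Both terms are integrable against $h^{-3/2}dh$, the second by Hardy's inequality. This is the $H^{1/4}$ regularity. The $H^{1/2}$ regularity is the trace theorem.
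\end{proof}

\section{A comparison result}\label{sec:comp}

This section extends (F2) across the interfaces. The corresponding step in \cite{CGP} requires a bound on the flux. Here $w$ is any local solution, and its flux on a face is only a distribution.

\begin{thm}[Comparison with barriers]\label{kato}
Let $w$ be a local solution and $v$ an upper barrier with source $f$ in $\mathcal O$. Then
\begin{equation}\label{K}
\partial_t(b(w)-b(v))^+-\LL(w-v)^+\le-f\one_{\{w>v\}}\quad\text{in }\mathcal D'(\mathcal O).
\end{equation}
For a lower barrier, $\partial_t(b(w)-b(v))^--\LL(w-v)^-\le-|f|\one_{\{w<v\}}$.
\end{thm}

By symmetry it is enough to prove \eqref{K}. The set of points lying on two hyperplanes of $\HH$ has zero $H^1$ capacity. As $w,v$ are locally bounded and have finite energy, it is removed by time-independent cutoffs. Inside a cell, \eqref{K} is (F2). On a face of $\partial\Om$ it follows from (F2) by even reflection.

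There remains a face shared by two cells, numbered $1$ and $2$. Write $x=(\xi,y)$, the face being $\{y=0\}$, and $\sigma=(\xi,t)$. After reflecting the second cell, $w_1$ and $w_2$ are both defined for $\sigma$ in an open set $\Sigma$ and small $y>0$. Put $\gamma_1=\gamma_{12}$, $\gamma_2=\gamma_{21}$ and $S=(w_1+w_2)|_{y=0}$, so that $w_i|_{y=0}=\gamma_i(S)$. When the limit exists, let
\[
F[z](\psi)=\lim_{y\downarrow0}\frac1y\int_\Sigma\big(z(\sigma,y)-z(\sigma,0)\big)\psi(\sigma)\,d\sigma .
\]
For $\psi$ Lipschitz with compact support and $\eps$ small, the equation in cell $i$ gives
\begin{equation}\label{flux}
F[w_i](\psi)=\frac1\eps\int_{y<\eps}\partial_yw_i\,\psi+\int_{y<\eps}\Big(1-\frac y\eps\Big)\big(b_i(w_i)\partial_t\psi-\nabla_\xi w_i\cdot\nabla_\xi\psi\big).
\end{equation}
Testing $\partial_tb(w)=\LL w$ with $\psi(1-|y|/\eps)^+$ then shows that $F[w_1]+F[w_2]=0$.

We first compare $w$ with affine stationary solutions. These play the role of the adapted entropies used for conservation laws with discontinuous flux \cite{AP}. For $k\in\R$, $q_1+q_2=0$ and $0\le\psi\in C_c^\infty(\Sigma)$, put
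\[
A_{i,k}(y)=\int_\Sigma\big(w_i(\sigma,y)-\gamma_i(k)-q_iy\big)^+\psi\,d\sigma,\qquad A_k=A_{1,k}+A_{2,k}.
\]
By (F2), $A_{i,k}''\ge-C_\psi$, where $C_\psi=C\int(|\partial_t\psi|+|\Delta_\xi\psi|)$. The constant $C$ does not depend on $k$ or $q_i$, because the two positive parts in (F2) differ from functions of $y$ alone by at most $\phi_i$ and $M_i$. In particular $A_{i,k}'(0)$ exists in $[-\infty,+\infty)$.

\begin{lem}\label{affine}
One has $A_k'(0)\ge0$, and therefore $A_k(y)\ge A_k(0)-C_\psi y^2$.
\end{lem}

\begin{proof}
We may assume $\psi\le1$. Outside a finite set of values of $k$, each $\gamma_i$ is locally of one of two types. Either it is $C^1$ with positive derivative and avoids the values $0$ and $M_i$, or it is constant and equal to $0$ or $M_i$. Let $[k_1-\delta,k_2+\delta]$ avoid the finite set, with $\delta>0$. Let $g$ be smooth and nondecreasing, with $g=0$ for $k\le k_1$ and $g=1$ for $k\ge k_2$. We shall prove that
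\begin{equation}\label{avg}
\int g'(k)A_k'(0)\,dk\ge0 .
\end{equation}
This gives $A_k'(0)\ge0$ for a dense set of $k$. The function $k\mapsto A_k'(0)$ is the decreasing limit of the continuous functions $(A_k(y)-A_k(0))/y+C_\psi y$. It is thus upper semicontinuous, and the lemma follows.

Let $h=\eps^2$. Let $S_\eps$ be the convolution of $S^h$ with a standard mollifier of radius $\eps$ in $\xi$, and put $G_\eps=g(S_\eps)$. Lemma~\ref{time} and Plancherel's theorem give, locally in $\Sigma$ and uniformly for $0\le s\le h$,
\begin{equation}\label{moll}
\|S(\xi,t+s)-S_\eps\|_2+\eps\|\nabla_\xi S_\eps\|_2+\eps^2\|\partial_tS_\eps\|_2=o(\eps^{1/2}).
\end{equation}
The numbers $\Lambda_i^\eps=F[w_i^h-q_iy](G_\eps\psi)$ satisfy $\Lambda_1^\eps+\Lambda_2^\eps=0$. So \eqref{avg} follows from
\begin{equation}\label{side}
\limsup_{\eps\to0}\Lambda_i^\eps\le\int g'(k)A_{i,k}'(0)\,dk,\qquad i=1,2 .
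\end{equation}

\emph{First case: $\gamma_i'>0$ on $[k_1-\delta,k_2+\delta]$.} Then $g=\tilde g\circ\gamma_i$, where $\tilde g(a)=\int g'(k)\one_{\{a>\gamma_i(k)\}}dk$ is Lipschitz. Moreover
\[
|b_i(a)-b_i(\gamma_i(k))|\le C|a-\gamma_i(k)|\qquad\text{for }a\in[0,M_i],\ k\in[k_1,k_2].
\]
In the $L^2$ norm of the layer $\supp\psi\times(0,\eps)$, we have $\|\nabla w_i\|=o(1)$. In the same norm, \eqref{moll} gives
\begin{equation}\label{layer}
\|w_i(\xi,t+s,y)-\gamma_i(S_\eps)\|=o(\eps),\qquad\|\nabla_\xi S_\eps\|=o(1),\qquad\|\partial_tS_\eps\|=o(\eps^{-1}).
\end{equation}
Write \eqref{flux} for $w_i^h$ and $b_i(w_i)^h$, with the test function $G_\eps\psi$. The tangential term and the term containing $\partial_t\psi$ are $o(1)$. In the term containing $g'(S_\eps)\partial_tS_\eps$, we may replace $b_i(w_i)^h$ by $b_i(\gamma_i(S_\eps))$, with an error $o(\eps)o(\eps^{-1})$. What is left is the time derivative of a bounded function of $S_\eps$, and contributes $O(\eps)$. In the first term of \eqref{flux}, and in $q_i\int G_\eps\psi$, \eqref{layer} allows us to replace $G_\eps$ by $\tilde g(w_i(\xi,t+s,y)-q_iy)$. Hence
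\begin{align*}
\Lambda_i^\eps&=\frac1\eps\int_{y<\eps}\partial_y(w_i-q_iy)\,\tilde g(w_i-q_iy)\,\psi+o(1)\\
&=\int g'(k)\frac{A_{i,k}(\eps)-A_{i,k}(0)}\eps\,dk+o(1),
\end{align*}
and \eqref{side} follows by monotone convergence.

\emph{Second case: $\gamma_i\equiv a\in\{0,M_i\}$ on $[k_1-\delta,k_2+\delta]$.} Put $z=w_i-a-q_iy$ and $\rho=b_i(w_i)-b_i(a+q_iy)$. By (F2), $\Delta z^\pm-\partial_t\rho^\pm=m$ in $\{y>0\}$, with the same measure $m\ge0$ for both signs. One of $z^+,z^-$ has zero trace, hence nonnegative flux. It follows that $m$ has locally finite mass up to $\{y=0\}$, and that both fluxes are finite. Now
\[
\Lambda_i^\eps=F[(z^+)^h](\psi)-F[(z^+)^h]\big((1-G_\eps)\psi\big)-F[(z^-)^h](G_\eps\psi).
\]
The first term tends to $F[z^+](\psi)$, which is the right side of \eqref{side}. It remains to prove that
\begin{equation}\label{sign}
\liminf_{\eps\to0}F[\zeta^h](\Psi)\ge0\quad\text{for }(\zeta,\Psi)=(z^+,(1-G_\eps)\psi)\text{ and }(\zeta,\Psi)=(z^-,G_\eps\psi).
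\end{equation}
For both pairs,
\begin{equation}\label{gap}
\sigma\in\supp\Psi\ \text{ and }\ \zeta(\sigma',0)\ne0\quad\Longrightarrow\quad|S(\sigma')-S_\eps(\sigma)|\ge\delta .
\end{equation}
We prove \eqref{sign} in three steps, in which all balls are balls of $\R^{d-1}$.

\emph{Step 1: a lower bound on one ball.} Fix $t$ outside a null set, and let $I=(t,t+h)$ and $U=\int_I\zeta$. Then $0\le U\le C\eps^2$ and $\Delta U\le C+m_I$, where $m_I(E)=m(E\times I)$. Define the flux $F_U$ like $F$, but without time integration. For any compactly supported Lipschitz function $\Theta$ with trace $\theta$,
\[
-F_U(\theta)=\int_{y>0}\nabla U\cdot\nabla\Theta+\int_{y>0}\Theta\,d(\Delta U).
\]
Moreover $F[\zeta^h](\Psi)=h^{-1}\int F_U(\Psi(\cdot,t))\,dt$. Let $0\le\theta\le1$ be supported in a ball $B_r$, with $|D^2\theta|\le Cr^{-2}$. Choose
\[
\Theta=\Big(\theta-1+\big((1-y/(cr))^+\big)^2\Big)^+ .
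\]
If $c$ is small, $\Theta$ is subharmonic in $\{y>0\}$. Also $0\le\Theta\le\theta$ and $|\partial_y\Theta|\le C/r$. Since $U\ge0$, we obtain
\begin{equation}\label{ball}
-F_U(\theta)\le\frac Cr\int_{B_r}U(\xi,0)\,d\xi+Cr^d+\int_{0<y<r}\theta\,dm_I .
\end{equation}

\emph{Step 2: a partition of unity.} For $\xi\in\supp\Psi(\cdot,t)$, let $r(\xi)$ be the largest $r\in(0,\eps]$ such that
\[
\eps^6+\langle U(\cdot,0)\rangle_{B_r(\xi)}\ge Kr^2 .
\]
The constant $K$ is fixed so large that $r(\xi)<\eps/6$. Compactness and Vitali's lemma give finitely many disjoint balls $B^j=B_{r_j}(\xi_j)$, with $r_j=r(\xi_j)$ nonincreasing in $j$, whose triples cover $\supp\Psi(\cdot,t)$. Let $\vartheta_j$ be a standard cutoff, equal to $1$ on $3B^j$ and supported in $6B^j$. The functions
\[
\theta_j=\Psi(\cdot,t)\,\vartheta_j\prod_{l<j}(1-\vartheta_l)
\]
have sum $\Psi(\cdot,t)$. A point lies in a bounded number of balls $6B^l$ with radii in any given dyadic range, so $|D^2\theta_j|\le Cr_j^{-2}$. By maximality, $\langle U(\cdot,0)\rangle_{6B^j}\le36Kr_j^2$. Summing \eqref{ball} gives
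\begin{equation}\label{sum}
-F_U(\Psi(\cdot,t))\le C\sum_jr_j^d+\int_{0<y<\eps}\psi(\cdot,t)\,dm_I .
\end{equation}

\emph{Step 3: the radii are small.} Put
\begin{align*}
D(\xi,t)&=\int_I\int_{|\xi'-\xi|<2\eps}\frac{|S(\xi',s)-S(\xi,s)|^2}{|\xi'-\xi|^d}\,d\xi'ds,\\
E(\xi,t)&=\int_I\int_I\frac{|S(\xi,s)-S(\xi,s')|^2}{|s-s'|^{3/2}}\,ds\,ds'.
\end{align*}
For $\xi,\xi'\in B^j$ and $s\in I$, \eqref{gap} implies
\[
\zeta(\xi',s,0)\le C\big(|S(\xi',s)-S(\xi,s)|^2+|S(\xi,s)-S^h(\xi,t)|^4+|S^h(\xi,t)-S_\eps(\xi_j,t)|^4\big).
\]
Integrate over $s\in I$ and average over $\xi'\in B^j$. The first term gives at most $Cr_jD$. The second gives at most $CE^2$, by the scale-invariant Sobolev--Poincar\'e inequality for $H^{1/4}(I)\subset L^4(I)$. The third gives at most $CD^2$, since $|S^h(\xi,t)-S_\eps(\xi_j,t)|^2\le CD/\eps$ by Jensen's inequality. Therefore $Kr_j^2\le\eps^6+C(r_jD+E^2+D^2)$, and so
\[
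r_j\le C\big(D(\xi,t)+E(\xi,t)+\eps^3\big)\quad\text{for a.e. }\xi\in B^j .
\]
The balls $B^j$ are disjoint, hence $\sum_jr_j^d\le C\int(D+E+\eps^3)\,d\xi$. With $\sigma$ restricted to a compact neighbourhood of $\supp\psi$, \eqref{sum} yields
\[
-F[\zeta^h](\Psi)\le\frac Ch\int(D+E)\,d\sigma+C\eps+m(\{0<y<\eps\}).
\]
The first term is bounded by a constant times the Gagliardo integrals of $S$, restricted to $|\xi-\xi'|<2\eps$ and to $|s-s'|<h$. It tends to $0$ by Lemma~\ref{time}. The last term tends to $0$ because $m$ is finite. This proves \eqref{sign}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{kato}]
Reflect $v$ in the same way and put $V=v_1+v_2$. Since $\LL v\in L^1_{loc}$, the even extension of $V$ has its Laplacian in $L^1_{loc}$. The $y$-derivative of the Newtonian kernel belongs to $L^\infty_y(L^1_\xi)$. By density of smooth sources, $y\mapsto\partial_yV(\cdot,y)$ is therefore continuous with values in $L^1_{loc}(\Sigma)$. It is odd, so
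\[
R_\eps=\big(V(\cdot,\eps)-V(\cdot,0)\big)/\eps\longrightarrow0\quad\text{in }L^1_{loc}(\Sigma).
\]
Let $\psi\ge0$ be a test function near the face, and $\varrho$ a mollifier in $\sigma$. For a.e.\ $\sigma'$, apply Lemma~\ref{affine} at $y=\eps$, with the test function $\psi(\sigma,0)\varrho(\sigma'-\sigma)$ and
\[
k=V(\sigma',0),\qquad q_1=-q_2=\big(v_1(\sigma',\eps)-v_1(\sigma',0)\big)/\eps .
\]
The affine functions $\gamma_i(k)+q_iy$ agree with $v_i(\sigma',y)$ at $y=0$, and up to $\eps|R_\eps(\sigma')|$ at $y=\eps$. Integrate in $\sigma'$. With $v_{i,a}(\sigma,y)=v_i(\sigma+a,y)$, we obtain
\begin{equation}\label{bdry}
\liminf_{\eps\to0}\int\varrho(a)\,\frac1\eps\sum_i\int_{y<\eps}\partial_y(w_i-v_{i,a})^+\,\psi\,da\ge0 .
\end{equation}
Now apply (F2) to $w_i$ and $v_{i,a}$, with the test function $\psi\min(1,y/\eps)$. Sum over $i$, average in $a$, and let $\eps\to0$. By \eqref{bdry}, the term containing the derivative of the cutoff has the right sign. This gives \eqref{K} averaged over the translates of $v$. Finally let $\varrho$ tend to a Dirac mass, using Fatou's lemma for the source.
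\end{proof}

\section{A continuity result}\label{sec:cont}

We come to the main result, whose proof occupies the whole section.

\begin{thm}[Continuity of weak solutions]\label{cont}
Let $d\ge1$. Under Assumptions \ref{H1} and \ref{H2}, let $u$ be any weak solution to \eqref{P}.
\begin{enumerate}
\item Each $u_i$ has a representative which is continuous on $\overline\Om_i\times(0,T]$. For every $\tau>0$ there is a modulus of continuity $\omega_\tau$, independent of $u$, $u_0$ and $T$, such that
\[
|u_i(x,t)-u_i(x',t')|\le\omega_\tau(|x-x'|+|t-t'|)\quad\text{on }\overline\Om_i\times[\tau,T].
\]
\item One has $\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j)\ne\emptyset$ at every point of $\Gamma_{ij}\times(0,T]$.
\item If $u_0$ extends continuously to each $\overline\Om_i$ and satisfies the graph condition on the $\Gamma_{ij}$, then $u_i$ is continuous on $\overline\Om_i\times[0,T]$.
\end{enumerate}
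\end{thm}

A ball is \emph{conical} if each hyperplane of $\HH$ which meets it contains its centre. Every point is the centre of such a ball. A function $\psi$ which is radial about the centre has zero normal derivative on all faces. Hence, if it is compactly supported in the ball,
\begin{equation}\label{radial}
-\int\nabla z\cdot\nabla\psi=\int z\,\Delta\psi ,
\end{equation}
whatever the jumps of $z$. In the following lemmas, after a translation and a parabolic scaling, $B_1$ is conical. We keep only the cells and hyperplanes which meet it, and put $Q_r=B_r\times(-r^2,0)$.

An \emph{equilibrium} is a vector $e=(e_i)\in\prod_i[0,M_i]$ such that $(e_i,e_j)$ is compatible whenever the cells $i,j$ share a face in $B_1$. Equilibria are local solutions, and also barriers with zero source. They form a compact set, stable under componentwise minimum and maximum. This set contains $\Phi(p)=(\Phi_i(p))$ for $\alpha\le p\le\beta$.

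The first lemma produces small cylinders on which a solution is almost constant. The idea of searching for such a cylinder along the axis of a long one comes from \cite{DV}.

\begin{lem}\label{quiet}
The local solutions in $Q_1$ form a compact subset of $L^1(Q_1)$. For each of them there are $r_n\to0$, $t_n\in(-\frac12,0)$ and an equilibrium $e$ such that $w(r_nx,t_n+r_n^2t)\to e$ in $L^1(Q_1)$.
\end{lem}

\begin{proof}
By Theorem~\ref{kato}, $m_p=\LL(w-\Phi(p))^+-\partial_t(b(w)-b(\Phi(p)))^+$ is a nonnegative measure. Inside cell $i$, (F1) with $g(a)=a$ gives $\int_\alpha^\beta m_p\Phi_i'(p)\,dp=|\nabla w|^2$. Thus $|\nabla w|^2\le L\int_\alpha^\beta m_p\,dp$ as measures on $Q_1$. By \eqref{radial}, for radial $0\le\psi\in C_c^\infty(B_1)$,
\[
\iint_{Q_1}|\nabla w|^2\psi\le C\big(\|\psi\|_1+\|\Delta\psi\|_1\big).
\]
Take for $\psi$ the product of $(|x|^2+\eps^2)^{1-d/2}$ and a cutoff, and let $\eps\to0$. This gives
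\begin{equation}\label{energy}
\int_{-1}^0\int_{B_r}|\nabla w|^2|x|^{2-d}\le C_r\qquad(r<1).
\end{equation}
Relative compactness follows from \eqref{energy} and Lemma~\ref{time}. Traces converge strongly by the inequality $\|z\|_{L^2(\partial)}^2\le C\|z\|_{L^2}\|z\|_{H^1}$, so limits are local solutions.

By \eqref{energy}, $r^{2-d}\int_{-1}^0\int_{B_r}|\nabla w|^2\to0$ as $r\to0$. The interval $(-\frac12,0)$ contains about $r^{-2}/2$ disjoint intervals of length $r^2$. For one of them, say $I_r$, we have $r^{-d}\int_{I_r}\int_{B_r}|\nabla w|^2\to0$. A subsequence of the corresponding rescaled solutions converges to a local solution with zero gradient, which is an equilibrium.
\end{proof}

We must now pass from smallness in $L^1$ to uniform smallness. Truncation at constant pressure levels does not achieve this, since $\Phi_i$ is constant below the entry pressure of cell $i$. We truncate instead along a family of stationary solutions which increases strictly in every cell. The next estimate keeps this family close to an equilibrium. It involves no relation between the traces.

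\begin{lem}\label{mean}
Let $z\ge0$ be $H^1$ in each cell, with $-\LL z=f\in L^d$ in $B_1$. Then for $r<1$,
\[
\|z\|_{L^\infty(B_r)}\le C_r\big(\|z\|_{L^1(B_1)}+\|f\|_{L^d(B_1)}\big).
\]
\end{lem}

\begin{proof}
If $B_R(x)\Subset B_1$ is conical and $\rho<R$, then
\begin{equation}\label{mv}
\langle z\rangle_{B_\rho(x)}\le\langle z\rangle_{B_R(x)}+C\|f\|_d .
\end{equation}
Indeed, use \eqref{radial} with the compactly supported solution of $-\Delta\psi=\one_{B_\rho}/|B_\rho|-\one_{B_R}/|B_R|$, which satisfies $0\le\psi\le C|\cdot-x|^{2-d}$. Next, by linear algebra, there is $K\ge1$ such that for every nonempty $\HH'\subset\HH$
\begin{equation}\label{hoff}
\dist\Big(x,\bigcap_{H\in\HH'}H\Big)\le K\max_{H\in\HH'}\dist(x,H).
\end{equation}
Fix $R_*>0$, small in terms of $1-r$, $K$ and $\#\HH$. Start from any $x_0\in B_r$ and $\rho_0\le R_*$. Given $(x_n,\rho_n)$, let $R_n\in(0,\infty]$ be the maximum of $\rho_n$ and of the distance from $x_n$ to the hyperplanes which do not contain it.

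If $R_n\ge R_*$, then $\langle z\rangle_{B_{\rho_n}(x_n)}\le CR_*^{-d}\|z\|_1+C\|f\|_d$, directly or by \eqref{mv}, and we stop. Otherwise \eqref{hoff} gives a point $x_{n+1}$, within $KR_n$ of $x_n$, which lies on strictly more hyperplanes. With $\rho_{n+1}=(K+1)R_n$, \eqref{mv} and $z\ge0$ give
\[
\langle z\rangle_{B_{\rho_n}(x_n)}\le(K+1)^d\langle z\rangle_{B_{\rho_{n+1}}(x_{n+1})}+C\|f\|_d .
\]
The process stops after at most $\#\HH$ steps, and all the balls stay inside $B_1$. Letting $\rho_0\to0$ proves the lemma.
\end{proof}

\begin{lem}\label{family}
Let $e$ be an equilibrium and $0\le f\in L^d(B_1\cap\Om)$. There are time-independent admissible functions $v^\mu$, $\mu\in\R$, with $v^0=e$ and $-\LL v^\mu=\mu f$ in $B_1$, such that for $r<1$ and $\mu>\mu'$
\begin{gather}
0\le v^\mu-v^{\mu'}\le C_r(\mu-\mu')\quad\text{in }B_r,\label{lip}\\
r^{1-d}\int_{\partial B_r}(v^\mu-e)=\mu Z(r),\qquad Z(r)=\int_r^1s^{1-d}\int_{B_s}f\,dx\,ds.\label{sphere}
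\end{gather}
Moreover $\|\nabla v^\mu\|_{L^2(B_r)}$ is locally bounded in $\mu$.
\end{lem}

\begin{proof}
Let $J_{ij}(a,a')=\arctan(a-\gamma_{ij}(a+a'))$. This bounded Lipschitz function is nondecreasing in $a$ and nonincreasing in $a'$, and vanishes exactly on compatible pairs. Let $\mathcal V$ be the space of functions which are $H^1$ in each cell and vanish on $\partial B_1$. For $n\ge1$, Schauder's theorem gives $v\in e+\mathcal V$ such that
\begin{equation}\label{pen}
\int\nabla v\cdot\nabla\psi+n\sum_{i<j}\int_{\Gamma_{ij}}J_{ij}(v_i,v_j)(\psi_i-\psi_j)=\mu\int f\psi\qquad\text{for all }\psi\in\mathcal V .
\end{equation}
Put $H_\delta(s)=\min(1,s^+/\delta)$. For any two functions $v,\hat v$,
\begin{equation}\label{mono}
\big(J_{ij}(v_i,v_j)-J_{ij}(\hat v_i,\hat v_j)\big)\big(\one_{\{v_i>\hat v_i\}}-\one_{\{v_j>\hat v_j\}}\big)\ge0 .
\end{equation}
Suppose that $\hat v$ solves \eqref{pen} with $\hat\mu\ge\mu$. Test the difference of the equations with $H_\delta(v-\hat v)(1-|x|^2)$ and let $\delta\to0$. By \eqref{mono}, $2d\int(v-\hat v)^+\le0$. So the solution is unique, is nondecreasing in $\mu$, and equals $e$ for $\mu=0$. Test functions without jumps give $-\LL v=\mu f$, and radial ones give \eqref{sphere}. Then \eqref{lip} follows from Lemma~\ref{mean}, uniformly in $n$.

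Next let $\zeta\in C_c^\infty(B_1)$, and test \eqref{pen} with $\zeta^2\int_{-P}^PH_\delta(v-\Phi(p))\,dp$. Here $P$ is so large that each $\Phi_i([-P,P])$ contains a neighbourhood of the range of $v$ on $\supp\zeta$. For small $\delta$ we have $\int_{-P}^PH_\delta'(v-\Phi(p))\,dp\ge1/L$. The interface term has a nonnegative limit, by \eqref{mono} with $\hat v=\Phi(p)$. Hence
\[
\frac1L\int|\nabla v|^2\zeta^2\le2P\int\big(2|\zeta||\nabla v||\nabla\zeta|+|\mu|f\zeta^2\big),
\]
which bounds $\nabla v$ in $L^2_{loc}(B_1)$ uniformly in $n$.

By \eqref{lip}, one subsequence $n\to\infty$ gives convergence for all $\mu$, and the traces converge strongly. Take in \eqref{pen} a function $\psi$ supported near a point of a face, on one side only. This gives $\int_{\Gamma_{ij}}J_{ij}(v_i,v_j)\psi_i=O(1/n)$. So the limit has compatible traces.
\end{proof}

\begin{lem}\label{DG}
Let $e$ be an equilibrium and $\eps,\tau>0$. There is $\nu>0$ such that every local solution in $B_1\times(-\tau,0)$ with $\|(w-e)^+\|_1\le\nu$ satisfies $w\le e+\eps$ a.e.\ in $B_{1/4}\times(-\tau/2,0)$. The symmetric statement holds for $(w-e)^-$.
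\end{lem}

\begin{proof}
We begin with De Giorgi's estimate on a backward cylinder $Q_r(x,t)$ contained in one cell. There is $\nu_0>0$ such that, for $k\ge0$ and $0<\delta\le1$,
\begin{equation}\label{int}
|\{w>k\}\cap Q_r(x,t)|\le\nu_0(\delta r)^{d+2}\quad\Longrightarrow\quad w\le k+\delta\text{ in }Q_{r/2}(x,t).
\end{equation}
To check this, scale to $r=1$. Put $k_n=k+\delta(1-2^{-n})$ and $X_n=|\{w>k_n\}\cap Q_{(1+2^{-n})/2}|$. For $g=(\cdot-k_n)^+$ we have $\frac{c_0}2g(w)^2\le\int_0^wg\,db\le C\one_{\{w>k_n\}}$. So (F1), with the usual cutoffs $\zeta_n$, gives
\[
\sup_t\int(g(w)\zeta_n)^2+\iint|\nabla(g(w)\zeta_n)|^2\le C4^nX_n .
\]
The parabolic Sobolev inequality yields $X_{n+1}\le C16^n\delta^{-2}X_n^{1+2/(d+2)}$, and \eqref{int} follows.

Now let $\mathfrak d(x)=\min(1,\dist(x,\bigcup\HH))$, and apply Lemma~\ref{family} with $f=\mathfrak d^{-1/(2d)}\ge1$. Fix $\mu>0$ such that $v^{2\mu}\le e+\eps$ in $B_{3/4}$. From here on, constants may depend on $\mu$ and $\tau$. Put
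\begin{gather*}
v_n=v^{\mu(2-2^{-n})},\qquad R_n=\tfrac14(1+2^{-n}),\qquad R_n'=\tfrac12(R_n+R_{n+1}),\\
\mathcal C(R)=B_R\times(-2\tau R,0),\qquad Y_n=|\{w>v_n\}\cap\mathcal C(R_n)| .
\end{gather*}

Let $\ell\le\frac14$, and let $(x,t)\in\mathcal C(R_n')$ be a point of a cell with $\mathfrak d(x)\ge\ell$. In $B_\ell(x)$ we have $v_{n+1}-v_n\ge0$ and $-\Delta(v_{n+1}-v_n)\ge\mu2^{-n-1}$. By the maximum principle and the interior gradient estimate,
\[
v_{n+1}-v_n\ge2\delta\quad\text{and}\quad|\nabla v_n|\le C/\ell\qquad\text{in }B_{\ell/2}(x),\qquad\text{where }\delta=c2^{-n}\ell^2 .
\]
Take $r=c'2^{-n}\ell^3$ with $c'$ small. Then $Q_r(x,t)\subset\mathcal C(R_n)$, and $v_n$ oscillates by at most $\delta$ in $B_r(x)$. If $Y_n\le\nu_0(\delta r)^{d+2}$, then \eqref{int} with $k=\sup_{B_r(x)}v_n$ gives $w\le v_{n+1}$ in $Q_{r/2}(x,t)$. Therefore, up to a null set,
\begin{equation}\label{thin}
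\{w>v_{n+1}\}\cap\mathcal C(R_n')\subset\{\mathfrak d\le\ell_n\},\qquad\ell_n=C2^nY_n^{1/(5d+10)} .
\end{equation}
The restriction $\ell\le\frac14$ has been removed by enlarging $C$, since $\mathfrak d\le1$.

On the thin set \eqref{thin} the source is large. Apply \eqref{K} to $v_{n+1}$, with a cutoff which is radial in $x$, equals $1$ on $\mathcal C(R_{n+1})$, and vanishes near the parabolic boundary of $\mathcal C(R_n')$. By \eqref{radial} and \eqref{thin}, $Y_{n+1}\le C4^n\ell_n^{1/(2d)}Y_n$. Hence
\[
Y_{n+1}\le C8^nY_n^{1+\kappa},\qquad\kappa=\frac1{10d(d+2)} .
\]
Since $v_0>e$ inside each cell, $Y_0$ is as small as we wish when $\nu$ is small. Then $Y_n\to0$, which means that $w\le v^{2\mu}\le e+\eps$ in $\mathcal C(1/4)$.
\end{proof}

\begin{lem}\label{limit}
For each local solution $w$ in $Q_1$ there is an equilibrium $e$ such that $\|w-e\|_{L^\infty(Q_r)}\to0$ as $r\to0$.
\end{lem}

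\begin{proof}
Let $\overline w_i$ and $\underline w_i$ be the limits, as $r\to0$, of the essential supremum and infimum of $w_i$ on $Q_r$. There are a least equilibrium $e^+\ge\overline w$ and a greatest equilibrium $e^-\le\underline w$. We must show that $e^-=e^+$. Suppose that this is false.

\emph{Step 1: a gain at an earlier time.} By Lemma~\ref{quiet}, $w(\rho_nx,\rho_n^2t)\to W$ in $L^1(Q_1)$ for some $\rho_n\to0$. The limit is a local solution, and $e^-\le W\le e^+$. Apply the second part of that lemma to $W$. It gives $r_n$, $t_n$ and an equilibrium $e$ with $e^-\le e\le e^+$. By symmetry we may assume that $\mathcal I=\{j:e_j<e_j^+\}$ is not empty.

Let $p_*\in(\alpha,\beta]$ be the least $p$ such that $\Phi_j(p)\ge e_j^+$ for all $j\in\mathcal I$. For $p<p_*$ close to $p_*$, consider the equilibrium
\[
e'=\max\big(e,\min(e^+,\Phi(p))\big)\le e^+ .
\]
It satisfies $e'_j>e_j$ for all $j\in\mathcal I$, and $e'_i<e_i^+$ for some $i$. In particular $\min(e+\eps,e^+)\le e'$ for small $\eps$. By Lemma~\ref{DG}, for one large $n$ we have $W\le e'$ in $Q_{r_n/4}(0,t_n)$. Rescale $W$ about the origin by the factor $r_n/4$. Then, for some $T_0>1$,
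\[
W\le e^+\text{ in }B_1\times(-T_0,0),\qquad W\le e'\text{ in }B_1\times(-T_0,-T_0+1).
\]

\emph{Step 2: part of the gain persists.} Choose a closed ball $B'\subset B_1\setminus\{0\}$ inside cell $i$. Let $v^\mu$ be given by Lemma~\ref{family} for $e^+$ and $f=\one_{B'}$. By \eqref{lip} and the maximum principle in a slightly larger ball, $v^\mu-v^{\mu'}\ge c_1(\mu-\mu')$ on $B'$ for $\mu>\mu'$, with $c_1>0$. Fix $s_0>0$ so small that $v^{-s_0}>e'$ near $B'$, and put
\[
s(t)=s_0\exp\big(-(t+T_0)/(c_0c_1)\big),\qquad v(x,t)=v^{-s(t)}(x).
\]
This function is Lipschitz and nondecreasing in $t$. So $\partial_tb(v)\in L^1_{loc}$ and
\[
\partial_tb(v)\ge c_0\partial_tv\ge s(t)\one_{B'}=\LL v .
\]
Thus $v$ is an upper barrier.

Test \eqref{K} with $(r^2-|x|^2)^+$ and let $r\to1$. The boundary term $2r\int_{\partial B_r}(W-v)^+$ tends to $0$ by \eqref{sphere}, because $(W-v)^+\le e^+-v$. We obtain
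\begin{equation}\label{weight}
\frac d{dt}\int_{B_1}(b(W)-b(v))^+(1-|x|^2)+2d\int_{B_1}(W-v)^+\le0 .
\end{equation}
The same inequality holds for the time-independent pair $(e',v^{-s_0})$ in place of $(W,v)$. Indeed $v^{-s_0}$ has zero source outside $B'$, and $(e'-v^{-s_0})^+=0$ near $B'$. This shows that $e'\le v^{-s_0}$. Hence $W\le v$ for $t<-T_0+1$, and then up to $t=0$ by \eqref{weight}. With $v_*=v(\cdot,0)$, we have $W\le v_*$ in $Q_1$ and $e'\le v_*\le e^+$.

\emph{Step 3: contradiction.} Near the origin, $v_*$ is a time-independent local solution. By Lemma~\ref{quiet}, $v_*(r'_nx)\to e''$ in $L^1(B_1)$ for some $r'_n\to0$ and some equilibrium $e''\le e^+$. For small $r$, $Z(r)$ is a positive constant, so \eqref{sphere} gives $e''\ne e^+$.

Since $W\le v_*$, a diagonal choice gives $\rho_n'\to0$ such that $(w(\rho_n'x,\rho_n'^2t)-e'')^+\to0$ in $L^1(Q_1)$. By Lemma~\ref{DG}, $\overline w\le e''+\eps$ for every $\eps>0$. This contradicts the minimality of $e^+$.
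\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
We first make Lemma~\ref{limit} uniform. For each $\eps>0$ there is $r>0$ such that every local solution in $Q_1$ is within $\eps$ of an equilibrium in $L^\infty(Q_r)$. Otherwise, let $w_n$ be a counterexample for $r=1/n$. A subsequence converges in $L^1(Q_1)$ to a local solution $w$. Let $e$ be given for $w$ by Lemma~\ref{limit}, and let $\nu$ be given by Lemma~\ref{DG} for both signs and $\tau=1$. For $\rho$ small and then $n$ large, $\|w_n(\rho x,\rho^2t)-e\|_{L^1(Q_1)}\le\nu$. Hence $|w_n-e|\le\eps$ in $Q_{\rho/4}$, a contradiction.

Now fix $\tau,\eps>0$. Every $x_0\in\overline\Om$ is the centre of a conical ball of radius at most $\sqrt\tau$. So there is $r=r(x_0,\eps,\tau)$ such that, for every weak solution and every $t_0\in[\tau,T]$, $w$ is within $\eps$ of an equilibrium on $Q_r(x_0,t_0)$. This equilibrium has the same value in all the cells of one rock. Indeed the rock is a Lipschitz domain, so these cells are linked by common faces. Cover $\overline\Om$ by finitely many of the balls $B_{r/2}(x_0)$. Since $\varphi_i^{-1}$ is uniformly continuous, the first assertion follows. The second holds because the set of compatible pairs is closed.

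For the third, let $(x_n,t_n)\to(x_0,0)$ with $t_n>0$. The values of the $\varphi_i(u_0)$ at $x_0$ form an equilibrium $e$ near $x_0$. After extraction, for each $H\in\HH$ the ratio $\dist(x_n,H)/\sqrt{t_n}$ is bounded or tends to infinity. By \eqref{hoff}, there are points $x_n'$ with $|x_n-x_n'|\le C\sqrt{t_n}$ lying on all the hyperplanes of the first kind. The functions $w_n(x,t)=w(x_n'+\sqrt{t_n}\,x,t_nt)$ are then local solutions, for one fixed family of cones, in balls $B_{R_n}$ with $R_n\to\infty$ and $R_n\sqrt{t_n}\to0$. Their initial data tend to $e$ uniformly.

Use both inequalities of Theorem~\ref{kato} with $v=e$. As test function take $\psi_n=\exp(-\sqrt{1+|x|^2})\,\zeta(x/R_n)$, where $\zeta$ is a radial cutoff. Then $\Delta\psi_n\le C\psi_n$ up to a term which tends to $0$ in $L^1$. Also $c_0|w_n-e|\le|b(w_n)-b(e)|$. By \eqref{radial}, (F3) and Gronwall's lemma, $w_n\to e$ in $L^1(B_R\times(0,1))$ for every $R$. By Lemma~\ref{DG}, the convergence is uniform on $B_{R/4}\times(\frac12,1]$. Hence $w_i(x_n,t_n)\to e_i$ whenever $x_n\in\overline\Om_i$.
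\end{proof}

\section{A bounded flux result in dimension one}

In this section we remove both conditions on $u_0$ from \cite[Theorem 4.1 and Corollary 5.2]{CGP}, at the price of the factor $t^{-1/2}$ dictated by scaling. For general $u_0$, \cite[Theorem 5.4]{CGP} provides a solution obtained as a limit of bounded flux solutions (the SOLA), and leaves its characterization open. The next theorem gives one.

\begin{thm}[Bounded flux for all initial data]\label{oneD}
Let $d=1$, $M=\max_iM_i$ and $\ell_0=\min_i|\Om_i|$. For every $u_0$ there is exactly one weak solution to \eqref{P} such that $\partial_x\varphi_i(u_i)\in L^\infty(\Om_i\times(\tau,T))$ for all $i$ and all $\tau>0$. It is the SOLA, and
\begin{equation}\label{bound}
|\partial_x\varphi_i(u_i)(x,t)|\le(4M+13)\max\big(t^{-1/2},2/\ell_0\big)\quad\text{a.e.}
\end{equation}
\end{thm}

We count intersections with self-similar solutions. This way of bounding a gradient is classical for a single equation, see \cite{Ang}. Self-similar solutions at a rock interface are studied in \cite{vDdN}.

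\begin{proof}
Assume first that $\alpha_i=\alpha$ and $\beta_i=\beta$ for all $i$. Each $\Phi_i$ is then a homeomorphism of $\R$. By Theorem~\ref{cont}, the pressure $p=\Phi_i^{-1}(w_i)$ is continuous for $t>0$, also across the interfaces. Extend $w$ by even reflection at the ends of $\Om$.

Let $(x_0,t_0)$ be a point inside a rock at which $\partial_xw$ exists. Moving the origin of time, we may assume $t_0\le\ell_0^2/4$. If an interface lies within $\sqrt{t_0}$ of $x_0$, take it as the origin of space. Otherwise take $x_0$ as the origin. Put $\xi_0=x_0/\sqrt{t_0}\in[-1,1]$. For $t\le t_0$, the interval $I_t=\{x:|x/\sqrt t-\xi_0|\le\frac12\}$ contains no interface except possibly $0$.

For $0<\delta<1$, Peano's theorem gives on $|\xi-\xi_0|\le\frac12$ solutions $(V_\pm,G_\pm)$ of
\[
V'=G-\tfrac12\xi\,b(V),\qquad G'=\tfrac12b(V),\qquad V_\pm(\xi_0)=w(x_0,t_0)\pm\delta,\qquad G_\pm(\xi_0)=q,
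\]
where $q=4M+11$. At an interface we keep $G$ continuous and make the two values of $V$ compatible. As long as $V_\pm\in[-1,M_i+1]$, we have $|b(V_\pm)|\le2$ and hence $|V_\pm'-q|\le2$. So $V_\pm$ leaves this range upwards before the right end of the interval, and downwards before the left end. By the sign of $G'$, it does not come back.

Moreover $V_+>V_-$. Indeed, at a first zero of $V_+-V_-$ to the right of $\xi_0$, its derivative would be $G_+-G_->0$, which is impossible. The left side is treated in the same way. The functions $v_\pm=V_\pm(x/\sqrt t)$ are barriers with zero source, and their pressures $p_-<p_+$ are continuous.

Put $\rho_+=(b(w)-b(v_+))^+$, $\rho_-=(b(w)-b(v_-))^-$ and
\[
\mathcal M(t)=\max_{x\in I_t}\ \min\Big(\int_{I_t\cap(-\infty,x)}\rho_-,\ \int_{I_t\cap(x,\infty)}\rho_+\Big).
\]
This function is continuous and $O(\sqrt t)$. Suppose that $\mathcal M(t)>0$, and let $x$ be a maximizer. Put $x_1=\sup\{x'<x:\rho_->0\}$ and $x_2=\inf\{x'>x:\rho_+>0\}$. Every point of $[x_1,x_2]$ is a maximizer. Also $p\le p_-$ at $x_1$ and $p\ge p_+$ at $x_2$. So there is a maximizer $x_*$ at which $p_-<p<p_+$.

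Both $\rho_\pm$ vanish near $(x_*,t)$. Furthermore $\rho_-$ vanishes near the left end of $I_t$, and $\rho_+$ near the right end. By Theorem~\ref{kato}, the two integrals cut at $x_*$ are nonincreasing near time $t$. Thus $\mathcal M(t')\ge\mathcal M(t)$ for $t'<t$ close to $t$. There is therefore no first time at which $\mathcal M$ takes a given positive value, and so $\mathcal M(t_0)=0$.

If $\partial_xw(x_0,t_0)>(q+2)/\sqrt{t_0}$, then for small $\delta$ there are points $x'<x_0<x''$ with $w<v_-$ at $(x',t_0)$ and $w>v_+$ at $(x'',t_0)$. This contradicts $\mathcal M(t_0)=0$. Changing $x$ into $-x$ gives the lower bound, and \eqref{bound} is proved in this case.

In general, the proof of \cite[Theorem 3.1]{CGP} obtains a weak solution as a limit of solutions to problems of the above kind, with the same $\phi_i$ and $M_i$ \cite[Lemma 3.2]{CGP}. The fluxes converge weakly, so \eqref{bound} passes to the limit.

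Finally, by \cite[Theorem 5.1]{CGP}, $\sum_i\phi_i\|u(t)-\hat u(t)\|_{L^1(\Om_i)}$ is nonincreasing for two weak solutions with bounded fluxes. Apply this on $(\tau,T)$ and let $\tau\to0$, using (F3). This proves uniqueness. It also shows that $u$ is the limit of the bounded flux solutions whose initial data tend to $u_0$ in $L^1$. Hence $u$ is the SOLA.
\end{proof}

\section{A counterexample in dimension two}

We finally show that Theorem~\ref{cont} has no H\"older version. For linear problems, a checkerboard junction makes the gradient unbounded, but the solution remains H\"older continuous \cite{Kel,Pet}. With an entry pressure the singularity becomes logarithmic.

Let $\Om=(-1,1)^2$, and let $\Om_1,\dots,\Om_4$ be its quadrants, numbered counterclockwise from $\Om_1=(0,1)^2$. Take
\[
\phi_i=\tfrac12,\qquad\lambda_i(s)=s(1-s),\qquad\pi_1(s)=\pi_3(s)=s,\qquad\pi_2(s)=\pi_4(s)=s+\tfrac12 .
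\]
This corresponds to the phase mobilities $s$ and $1-s$ in \cite{CGP}.

\begin{thm}[Loss of H\"older continuity]\label{example}
There is an initial datum $u_0$, with $\varphi_i(u_0)\in W^{1,\infty}(\Om_i)$ and satisfying the graph condition, with the following property. For every weak solution there is $t_1>0$ such that, for a.e.\ $t\in(0,t_1)$,
\[
\limsup_{\Om_1\ni x\to0}\ \big(\varphi_1(u_1(x,t))-\varphi_1(u_1(0,t))\big)\log^2|x|\ \ge\ \frac1{40}.
\]
At these times $u_1(\cdot,t)$ is not H\"older continuous for any exponent, and $\nabla\varphi_1(u_1(\cdot,t))\notin L^q(\Om_1)$ for every $q>2$.
\end{thm}

Adding variables gives a weak solution which is not H\"older continuous in each dimension $d\ge2$.

\begin{proof}
All the $\varphi_i$ are equal to $\varphi(s)=s^2/2-s^3/3$. Put $w_*=\varphi(\frac12)$. For small $a\ge0$, the pair $(w_*+a,G(a))$ is compatible on $\Gamma_{12}$ and $\Gamma_{14}$, where $G$ is defined by $G(s/4-s^3/3)=s^2/2-s^3/3$. The function $G$ is smooth and $G(a)=8a^2+O(a^3)$. Fix a small $a_0>0$ such that, on $[0,a_0]$, $G$ is increasing and convex and $G(a)\le9a^2\le a$.

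Let $(r,\theta)$ be polar coordinates. In $\Om_2$ and $\Om_4$, let $\vartheta\in(0,\frac\pi2)$ be the angular distance to $\Om_1$. Define $w_0=\varphi(u_0)$ by
\[
w_{0,1}=w_*+\tfrac12a_0r,\qquad w_{0,2}=w_{0,4}=G(\tfrac12a_0r)\,(1-2\vartheta/\pi),\qquad w_{0,3}=0 .
\]
These functions are Lipschitz and compatible. By Theorem~\ref{cont}, any weak solution is continuous up to $t=0$. So there are $t_1,c>0$ such that, for $t\le t_1$:
\begin{itemize}
\item $u_3<\frac12$ on $\overline\Om_3$;
\item for $\frac12\le r\le1$, we have $w_1\ge w_*+c$, and $w_2,w_4\ge c$ where $\vartheta\le\pi/4$.
\end{itemize}
The first property and the graph condition give $u_2=0$ on $\Gamma_{23}$. Hence $u_2(0,t)=0$, and therefore $w_1(0,t)\le w_*$.

We build a lower barrier in the unit disc. Put $s=\log(1/r)$ and $a(s)=\frac1{10}(s+\tau)^{-2}$, where $\tau$ is a large parameter. Let
\[
v_1=w_*+a+\frac{16}{\pi^2}G(a)\,\theta\Big(\frac\pi2-\theta\Big),\qquad v_2=v_4=G(a)\big((1-4\vartheta/\pi)^+\big)^2,\qquad v_3=0 .
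\]
The traces are compatible, the angular derivatives agree on each interface, and $\nabla v\in L^2$. Since $G\circ a$ is convex in $s$, we have $\Delta v_2\ge0$, $\Delta v_4\ge0$ and
\[
r^2\Delta v_1\ge a''-\frac{32}{\pi^2}G(a)\ge\frac3{10}(s+\tau)^{-4}.
\]
These Laplacians are integrable, and the origin has zero capacity. So $v$ is a lower barrier.

For large $\tau$, we have $v\le w$ for $\frac12\le r<1$ and $t\le t_1$. Since $v_1\le w_*+2a$, we also have $v\le w_0$ for $r\ge C\tau^{-2}$. Theorem~\ref{kato}, with a test function equal to $1$ for $r\le\frac12$, gives
\begin{equation}\label{final}
\int_0^{t_1}\int_{\Om_1\cap B_{1/2}}\Delta v_1\,\one_{\{w<v\}}\le\int_{B_{1/2}}(b(w_0)-b(v))^-\le C\tau^{-4}.
\end{equation}
Let $E_n$ be the set of $t\in(0,t_1)$ such that $w_1(x,t)-w_*\le1/(40s^2)$ at all points of $\Om_1$ with $s>n$. If $t\in E_n$ and $s>\tau\ge n$, then $w_1<v_1$. So the left side of \eqref{final} is at least
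\[
|E_n|\,\frac\pi2\int_\tau^\infty\frac3{10}(s+\tau)^{-4}ds=\frac{\pi}{160}|E_n|\,\tau^{-3}.
\]
Letting $\tau\to\infty$ gives $|E_n|=0$ for all $n$. Together with $w_1(0,t)\le w_*$, this proves the first claim. The other two follow from the Lipschitz continuity of $\varphi$ and from Morrey's embedding.
\end{proof}

\end{document}
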